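\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\begin{document}
\title{On the genus of maximal curves\\ of given Frobenius dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a curve of genus $g$ over $\FF_{q^2}$ attaining the Hasse--Weil
bound, and let $r$ be its Frobenius dimension. We show that either
$g\le Cq^{17/10}/\sqrt r$, with $C$ an absolute constant, or $X$ is the
quotient of the Hermitian curve by a group of order at most $2r-3$. As a
consequence, the Galois quotients of the Hermitian curve are characterized
by $g$ and $r$ down to genus of order $q^{7/5}$, in every characteristic.
\end{abstract}

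\noindent{\bf 1.} In this note $X$ is a smooth, projective, geometrically
irreducible curve of genus $g$ over $k=\FF_{q^2}$ which is maximal:
\begin{equation}\label{max}
\#X(k)=q^2+2gq+1 .
\end{equation}
The linear system $|(q+1)P_0|$ does not depend on $P_0\in X(k)$
\cite{R-Sti}. Its dimension $r$ is the Frobenius dimension of $X$.
Castelnuovo's bound gives $g\le c_0(r)$, where $c_0(r)$ is about
$q^2/(2r-2)$.

Fuhrmann and Torres \cite{F-T} proved that $4g\le(q-1)^2$ or $2g=(q-1)q$, by
finding a gap below $c_0(2)$. The second case is that of the Hermitian curve
$\cH$ \cite{R-Sti}. Korchm\'aros and Torres \cite{K-T2} found the gap below
$c_0(3)$. They conjectured that, for each $r$, no genus lies strictly between
$c_0(r)$ and Halphen's number, which is about $q^2/(2r)$. Tafazolian
\cite{Ta} recently proved this conjecture. Ma and Wang \cite{M-W} showed, for
$q\ge125$, that $X$ is a Galois quotient of $\cH$ when
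$2g>q^{5/3}-2q+q^{2/3}$. The curve of Giulietti and Korchm\'aros \cite{G-K}
has genus equal to this threshold. The following theorem lowers the threshold
as $r$ grows.
\medskip

\noindent{\bf Theorem.}\quad There is an absolute constant $C$ with the
following property. If $X$ satisfies (\ref{max}) and has Frobenius dimension
$r$, then
$$
g\le C\,\frac{q^{17/10}}{\sqrt r}\qquad\text{or}\qquad
X\cong\cH/G\ \text{ over $k$, with }\ |G|\le 2r-3 .
$$

\noindent{\bf Corollary.}\quad Suppose that $g>5C^2q^{7/5}$. Then $X$ is a
Galois quotient of $\cH$ if and only if $5rg\ge q^2$.
\medskip

For $r=o(q^{3/5})$ the Theorem classifies the curves of Frobenius dimension
$r$ down to genus $o(c_0(r))$, whereas \cite{Ta} reaches about
$(1-1/r)c_0(r)$. It improves on \cite{M-W} once $r$ exceeds a constant times
$q^{1/15}$. Once $r$ exceeds a constant times $q^{2/5}$ it applies below
genus $q^{3/2}$, where Halphen's theory of space curves no longer supplies a
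distinguished surface through $X$. The exponent $17/10$ cannot be replaced by
a number smaller than $5/3$ (see \S6).

The proof rests on the embedding of $X$ in a Hermitian variety \cite{K-T1}.
Its outline is the one in \cite{M-W}: put $X$ on a surface, recover certain
hyperplane sections from their tangent directions, and exhibit them as images
of lines. In \cite{M-W} the surface has degree at most about $q^{1/3}$. Here
its degree may reach the order of $q^{3/5}$, and each step needs another
argument. The surface is obtained in \S2 from an interpolation theorem of
Chardin and Philippon \cite{C-P}. In \S3 heights are compared through the
Hodge index theorem, in the manner of Mumford \cite{Mu}. In \S\S4--5 the
Hermitian equation is recovered from barycentres.
\bigskip

\noindent{\bf 2.} We work over a large algebraically closed field containing
$\bar k$. Points are called generic with respect to $\bar k$ and to the
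objects already fixed. We write $a\ll b$ if $a\le cb$ for an absolute
constant $c$. We need a rough form of Castelnuovo's bound.

\begin{claim}\label{cast}
A reduced curve of degree $e$ in $\PP^n$, each of whose components spans
$\PP^n$, has arithmetic genus $\ll e^2/n$.
\end{claim}
\begin{proof}
A generic hyperplane meets a component of degree $e_i\ge n$ in $e_i$
conjugate points, which span the hyperplane. Averaging over the conjugates of
a basis shows that a subset of rank $\rho$ has at most $\rho e_i/n$ elements.
By Horn's theorem \cite{Ho} these points are therefore a union of
$\lceil e_i/n\rceil$ independent sets. An independent set which does not
contain a point $z$ is covered by two hyperplanes missing $z$. So the Hilbert
function $\eta$ of the whole hyperplane section has $\eta(j)=e$ for
$j\ge4e/n$. The arithmetic genus is at most $\sum_{j\ge1}(e-\eta(j))$.
\end{proof}

From now on $M=rg^2q^{-17/5}$ is large, and $o(\,\cdot\,)$ refers to
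$M\to\infty$. By Claim \ref{cast} we have $rg\ll q^2$, so $q\to\infty$ too.
Put
$$
\varepsilon=\max(M^{-1},q^{-1/20}),\qquad \Pi=\varepsilon q^{3/5},\qquad
d_0=q^2/g,\qquad \kappa=\Pi/d_0 .
$$
Then
\begin{equation}\label{size}
d_0^2/r\le\Pi,\quad r\ll d_0\ll\Pi,\quad \kappa q=o(g),\quad
q\le\Pi^2,\quad \Pi^5=o(q^3).
\end{equation}
We assume that $X$ is not the Hermitian curve. The system $|(q+1)P_0|$
embeds $X$ in $\PP^r$ with degree $D:=q+1$ \cite{K-T1}.

\begin{claim}\label{exist}
The curve $X\subset\PP^r$ lies on an integral surface of degree $\ll d_0$.
\end{claim}
\begin{proof}
The isolated solutions of $n$ equations in $\PP^n$ whose degrees have sum $t$
impose independent conditions on forms of degree $t$ \cite{C-P}. Let $W$ be a
$\delta$-dimensional component of the intersection of $n-\delta$
hypersurfaces whose degrees have sum $t$. Taking linear sections, we get for
its Hilbert function
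\begin{equation}\label{hilb}
\eta_W(t+j)\ge\deg W\cdot\binom{j+\delta}{\delta}.
\end{equation}
If $W$ is a curve, we also get that its genus is at most $t\deg W$.

Take generic coordinates $x_0,\dots,x_r$, and let $X_i\cong X$ be the
projection to $\PP^i$. Indices larger than $r$ are to be read as $r$. Let
$\delta(i,j)$ be the largest dimension of a component through $X_i$ of the
base locus of the forms of degree $j$ vanishing on $X_i$. Since
$\eta_X(j)\le jD+1$, each coordinate satisfies on $X$ a monic equation of
degree $\ll q^{1/20}$ over $x_0,\dots,x_{20}$. Hence, for $i\ge20$ and
$j\ge q^{1/10}$, the projections between the base loci are finite, and
$\delta(i,j)$ is non-increasing in both variables. Put
$$
i_s=20+s\lceil3\log_2q\rceil,\qquad
j_s=\big\lceil\sqrt{q/r}+q^{1/10}\big\rceil\,\lceil\log q\rceil^{2s}.
$$
For some $s\le20$ we have
$\delta(i_s,j_s)=\delta(i_{s+1},j_{s+1})=:\delta$. Write $n=i_{s+1}$. Then
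$nj_s\le j_{s+1}/2$, and $j_{s+1}=o(g/q)$ by (\ref{size}).

Let $W\supset X_n$ be any $\delta$-dimensional component for $(n,j_{s+1})$.
It is a component of the intersection of $n-\delta$ forms of degree $j_s$,
and $\eta_W(j_{s+1})\le j_{s+1}D+1$. So $\deg W<q^3$ by (\ref{hilb}).

We show that $W$ lifts to a variety of the same degree in $\PP^r$ containing
$X$. We may assume $n<r$. By the bound on $\deg W$, one of the finite
projections $W_{i+1}\to W_i$, with $i_s\le i<n$, is birational. Choose a
curve $X^*$ over $X_{i+1}$ in their common normalization. As $W_i$ is a
component for $(i,j_s)$, both $W_i$ and $X^*$ are algebraic over the choice
of $x_0,\dots,x_i$. The linear forms on $X$ whose pull-back to $X^*$ extends
to a section of $\mathcal O(1)$ on the normalization make up a vector space.
It contains the generic form $x_{i+1}$, so it contains every form. This gives
the lifting.

In particular $\deg W\ge r-\delta+1\gg r$. If $\delta\ge3$, then
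(\ref{hilb}) gives $rj_{s+1}^2\ll q$, which is false. Thus $\delta\le2$. Put
$j=\lfloor g/4q\rfloor$. If $\delta(n,j)=1$, then $X_n$ is a component of the
intersection of $n-2$ forms of degree $j_s$ and one of degree $j$. This gives
$g\le(nj_s+j)D<g$. So $\delta(n,j)=\delta=2$, and $W$ can be chosen in the
base locus for $(n,j)$. Now (\ref{hilb}) gives $\deg W\ll D/j\ll d_0$.
\end{proof}

By \cite{K-T1}, a projection defined over $k$ embeds $X$ as a non-degenerate
curve of degree $D$ on a Hermitian variety $\sum x_i^{q+1}=0$. We pass to
this model, whose ambient space has dimension at least $3$. Let $F$ raise the
coordinates to the power $q$. Put $\Phi=F^2$, $\bar X=F(X)$ and
$\pair xy=\sum x_iy_i$. For $P\in X$,
\begin{equation}\label{fund}
\pair{\,\cdot\,}{FP}\ \text{ cuts on $X$ the divisor }\ qP+\Phi P .
\end{equation}
Equivalently, the divisor of $\pair xy$ on $X\times\bar X$ is the sum of the
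curves $y=Fx$ and $x=Fy$, which meet transversally.

Let $P$ be a generic point of $X$. The \emph{height} $h$ of a point or linear
space depending algebraically on $P$ is the degree of the corresponding map
from a covering of $X$, in Pl\"ucker coordinates, divided by the degree of
the covering. Thus $a:=FP$ has height $qD$. The tangent line $T_PX$ and its
annihilator $\Lambda_P$ have height $2g-2+2D$. By (\ref{fund}),
$\Lambda_P\cap\bar X=\{a\}$.

Given a surface $S\supset X$, put $\bar S=F(S)$. For $x\in S$ and
$y\in\bar S$ write
$$
C_y=S\cap y^\perp,\qquad \bar C_x=\bar S\cap x^\perp .
$$
Let $\tilde S$ be the minimal resolution of the normalization of $S$, let $H$
be the hyperplane class, and let $A=K_{\tilde S}+3H$. The class $A$ is nef by
the cone theorem for surfaces \cite[\S1.3]{K-M}. Indeed, each $K$-negative
extremal ray is spanned by a curve $\Gamma$ with $K\cdot\Gamma\ge-3$ and
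$H\cdot\Gamma\ge1$.

\begin{claim}\label{surf}
The curve $X$ lies on an integral surface $S$, defined over $k$ and smooth at
$P$, with the following properties.
\begin{itemize}
\item[(i)] $d:=\deg S=(\frac12+o(1))d_0$,\quad $A\cdot H\ll\Pi$,\quad
$A\cdot X\ll\kappa q$.
\item[(ii)] An irreducible curve $\Gamma\subset\tilde S$ which is not defined
over $\bar k$ has $X\cdot\Gamma\gg(g/q)\deg\Gamma$.
\item[(iii)] $\Lambda_P\cap\bar S$ is finite. As a cycle it contains $a$
once, and its other points have total height $\ll\Pi q$.
\item[(iv)] $C_a$ is irreducible, and smooth at $P$.
\end{itemize}
\end{claim}
\begin{proof}
Consider first the surface $S\subset\PP^r$ of Claim \ref{exist}, of degree
$d$. By Claim \ref{cast} its general hyperplane section has arithmetic genus
$\ll\kappa d=o(q)$. So $S$ is not singular along $X$, and
$A\cdot H\ll\kappa d$. If there were a second such surface, a section of the
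union would have arithmetic genus at least $D-1$, against Claim \ref{cast}.
So $S$ is defined over $k$. By the index theorem,
$$
2g-2-X^2\le A\cdot X\ll\kappa D+\kappa\sqrt{d\max(0,-X^2)} .
$$
With (\ref{size}) this forces $X^2>0$, and then $X^2=2g+O(\kappa q)$. A curve
$\Gamma$ not defined over $\bar k$ moves, so it is nef. The index theorem
then gives $(\Gamma\cdot H)X^2\le2(\Gamma\cdot X)(H\cdot X)$, which is the
inequality in (ii).

The projection to the Hermitian model is regular along $X$. It becomes a
morphism $\rho$ after at most $d$ blowings-up. Its image $S'$ is a surface,
since the hyperplane sections of $S$ have genus less than $g$ and cannot
dominate $X$. A curve in $\Lambda_P\cap\bar S'$ would come from a moving
curve which meets $\bar X$ only at $a$. As $\pair P{\,\cdot\,}$ has a simple
zero on $\bar X$ at $a$, this contradicts the inequality just proved. So
$\Lambda_P\cap\bar S'$ is finite. Its total height is at most
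$(2g-2+2D)\deg S'$. If $\mu$ is the multiplicity of $a$ in it, then
$$
\mu qD\le(2g-2+2D)\deg S'\le\frac{(2g-2+2D)D^2}{X^2\deg\rho}
=\frac{D^2+O(\Pi q)}{\deg\rho}.
$$
Hence $\mu=\deg\rho=1$. It follows that $S'$ is smooth at $P$, has the degree
stated in (i), and satisfies (iii). In passing from $S$ to $S'$ the number
$A\cdot H$ grows by at most $d$, and $X^2$ does not decrease. So $S'$
satisfies (i) and (ii). We call it $S$ from now on.

The Pl\"ucker coordinates of the tangent planes are sections of $A$, so
$h(T_PS)\ll\kappa q$. Cut $T_PS$ with a general fixed hyperplane. By (iii),
the annihilator of the resulting line meets $\bar S$ in a finite set. This
set has total height $\ll\Pi q$, so it does not contain $a$. Hence $C_a$ is
smooth at $P$. No component of $C_a$ is defined over $\bar k$, because $X$ is
non-degenerate. By (ii) and (\ref{fund}) every component passes through $P$,
which proves (iv).
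\end{proof}

The variety $I=\{(x,y)\in S\times\bar S:\pair xy=0\}$ is stable under
$(x,y)\mapsto(Fy,Fx)$. So every statement on the curves $C_y$ has a
counterpart for the curves $\bar C_x$. By (iv), the generic ones are
irreducible and reduced, and $I$ is irreducible.
\bigskip

\noindent{\bf 3.} Let $t=x_1/x_0$ and $u=x_2/x_0$, where $x_0,x_1,x_2$ now
denote general linear forms over $\bar k$. Near a generic point $x\in S$ use
the increments $\tau,\upsilon$ of $t,u$ as coordinates. Let
$N(\tau,\upsilon)$ be the expansion of $\pair{\,\cdot\,}y/x_0$. For
$(x,y)\in I$ generic, solving $N=0$ gives
$$
\upsilon=u_1\tau+u_2\tau^2+\cdots,
$$
where the $u_j$ are rational functions on $I$. We record two properties.

First, $u_j$ is a quotient of two sections of a multiple $\ll j$ of
$A_x+H_x+H_y$, the denominator being non-zero at $(P,a)$. The subscripts name
the factors of $\tilde S\times\bar S$. This is Eisenstein's argument. Let
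$J\in H^0(A)$ be the Jacobian of $x_0,x_1,x_2$. By inversion of power series,
a coefficient of $N$ of degree $i$ is linear in $y$ and has denominator
$(x_0J)^{O(i)}$. Moreover $N_\upsilon(0,0)^{2j-1}u_j$ is a form of degree
$2j-1$ and weight $O(j)$ in these coefficients.

Second, for $j<q$, (\ref{fund}) shows that $u_j(P,a)$ is the $j$-th Hasse
derivative of $u$ with respect to $t$ on $X$. So it has height $\ll jg$. For
$j=1$ the height is $2g-2+2D$.

Put $\ell=\lceil\varepsilon q^{1/5}\rceil$, so that $\ell\Pi=o(q)$.

\begin{claim}\label{deg}
Let $x$ be generic in $X$ or in $S$. For $j\le\ell$, the function $u_j$ has
degree $\ll j\Pi^2/q$ on $\bar C_x$. The function $u_1$ has degree one.
\end{claim}
\begin{proof}
Let $\Theta$ be a smooth curve which covers $X$, or the normalization of a
generic hyperplane section of $S$. Let $U$ be the minimal resolution of the
normalization of $I\times_S\Theta$. Write $f$ for a fibre of $U\to\Theta$ and
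$H$ for the hyperplane class of $\bar S$, so that $H\cdot f=d$. For a divisor
$E$ put $\|E\|^2=-(E-(E\cdot f)H/d)^2$. The intersection form is negative
semidefinite on $f^\perp$, and $H^2\ge0$. Therefore
\begin{gather}
\Big|E\cdot E'-\frac{(E\cdot f)(E'\cdot H)+(E'\cdot f)(E\cdot H)}d
+\frac{(E\cdot f)(E'\cdot f)H^2}{d^2}\Big|\le\|E\|\,\|E'\|,\label{cs}\\
\|E\|^2+E^2\le2(E\cdot f)(E\cdot H)/d .\label{norm}
\end{gather}
The class $\cK=K_U+3H$ is nef, as before. Let $E$ be the moving part of the
pencil defined by $u_j$; it is nef too. Let $n$ and $n'$ be the degrees of
$H_x$ and $A_x$ on $\Theta$. Adjunction and the first property of $u_j$ give
$$
H^2=dn,\quad \cK\cdot f\ll\Pi,\quad \cK\cdot H\ll\Pi n+d\,g(\Theta),\quad
E\cdot H\ll jd(n+n').
$$

\emph{The case $x=P$.} Choose the covering $\Theta\to X$ so that the finitely
many places of $\bar C_P$ used below become sections. Divide all intersection
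numbers not involving $f$ by its degree; this does not affect (\ref{cs}) and
(\ref{norm}). Composing with a high power of Frobenius makes the term
$g(\Theta)$ negligible. With $e=E\cdot f$, (\ref{norm}) gives
$$
\|\cK\|^2\ll\kappa\Pi q,\qquad E^2+\|E\|^2\ll ej\kappa q .
$$
For a section $b$, adjunction and (\ref{cs}) give
$-b^2\le\cK\cdot b\ll\kappa h(b)+\kappa q+\|\cK\|\,\|b\|$. Hence
\begin{equation}\label{sect}
\|b\|^2\ll\kappa h(b)+\kappa\Pi q .
\end{equation}
The base points of the pencil contribute at most $E^2$ to $E\cdot a$. So
$E\cdot a\ll jg+ej\kappa q$. Applying (\ref{cs}) to $E$ and $a$ we find
$$
eg\ll jg+ej\kappa q+\sqrt{ej}\,\kappa q^{3/2}.
$$
Since $j\kappa q=o(g)$, this gives $e\ll j\Pi^2/q$.

Let $j=1$. The zero divisor of $u_1-u_1(P,a)$ on $\bar C_P$ contains $a$ and
is part of the divisor cut by $\Lambda_P$. So $e\ge1$. If $e\ge2$, Claim
\ref{surf}(iii) provides a zero $b\ne a$ with $h(b)\ll\Pi q/e$. The value of
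$u_1$ at $b$ has height at least $2g$, so $E\cdot b\ge2g$. By (\ref{cs}) and
(\ref{sect}),
$$
g\ll\kappa q+\sqrt{e\kappa q\cdot\kappa\Pi q}.
$$
Thus $q^2\ll e\Pi^3\ll\Pi^5/q$, against (\ref{size}). So $e=1$.

\emph{The case of $x$ generic in $S$.} Take for $\Theta$ the hyperplane
section, and let $e'=E\cdot f$. Now
$$
\|\cK\|^2\ll\Pi^2,\qquad E^2+\|E\|^2\ll e'j\Pi .
$$
Over each of the $D$ points of $\Theta\cap X$, the fibre consists of a
component $f_0$ of multiplicity one, on which $u_j$ has degree $e$, and of
curves of $H$-degree zero. Resolve the base points of the pencil, and keep
the names $E$, $f_0$ for the transforms. By adjunction $-f_0^2\ll\Pi+e'$,
because the multiplicities of $f_0$ at the base points have sum at most $e'$.
Apply (\ref{cs}) to $E$ and the sum of the $D$ divisors $f-f_0$:
$$
D^2(e'-e)^2\ll e'j\Pi\cdot D(\Pi+e').
$$
As $j\Pi=o(q)$, we get $e'\ll e+j\Pi^2/q\ll j\Pi^2/q$.

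Finally suppose that $j=1$ and $e'\ge2$, and return to $U$. The pencil has
$\ll e'\Pi=o(q)$ base points. Each of the remaining $(1-o(1))D$ fibres above
contains a curve of $H$-degree zero and positive $E$-degree. Let $\Xi$ be the
sum of these curves, one from each fibre. Then
$\|\Xi\|^2=-\Xi^2\le\cK\cdot\Xi+2D$, and so $\|\Xi\|^2\ll\Pi^2$ by
(\ref{cs}). Hence $q^2\ll(E\cdot\Xi)^2\ll e'\Pi^3\ll\Pi^5/q$, which is again
impossible.
\end{proof}

So a generic point of $I$ is determined by $x$ and the direction of $C_y$ at
$x$. In particular:
\begin{equation}\label{trans}
\parbox{0.82\textwidth}{if $(x,y)$ and $(x,y')$ are distinct generic points
of $I$, then $C_y$ and $C_{y'}$ are transversal at $x$.}
\end{equation}
By symmetry $I$ is birational to $\PP(T\bar S)$. The resulting map
$\iota:\PP(T\bar S)\dashrightarrow S$ sends the fibre over $y$ birationally
onto $C_y$, for $y$ generic in $\bar S$ or in $\bar X$. It has degree $d$ on
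both kinds of fibre. Hence it is a morphism over an open subset of $\bar S$
which meets $\bar X$, and there $\PP(T\bar S)$ is the normalization of $I$.

\begin{claim}\label{imm}
For $y$ generic in $\bar S$, the map $\iota_y:\PP^1\to C_y$ is an immersion
at every point whose image is generic in $S$ over $\bar k$.
\end{claim}
\begin{proof}
Otherwise the normalization of $I$ ramifies over a surface $\Sigma$ of
singular points of $I$ which dominates $S$ and $\bar S$. Take closures in the
product of the two resolutions. The pull-backs of $X$ and $\bar X$ to
$\Sigma$ are nef and big, so they meet. At a common point the Hessian of
$\pair xy$ has rank at least two, by (\ref{fund}). The same then holds at the
generic point of $\Sigma$. So $I$ has ordinary double points there, and its
normalization is unramified.
\end{proof}
\medskip

\noindent{\bf 4.} Fix a generic $x\in S$, and let $B=\PP(T_xS)$ be the
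normalization of $\bar C_x$. By Claim \ref{surf}(iii) and symmetry,
$\bar C_x$ meets $\bar X$ transversally. We call these $D$ points of $B$
\emph{special}; each of them is generic on $\bar X$.

Removing $x$ from the normalization of $C_y$ leaves an affine line. Since
$D=1$ in $k$, the $D$ points of $X\cap C_y$ have a barycentre $x^*(y)$ on it.
At a special point $y=FP$ this divisor is $qP+\Phi P$. So
\begin{equation}\label{spec}
x^*(y)=Fy\quad\text{for special }y .
\end{equation}

\begin{claim}\label{bary}
$\pair{x^*(y)}{Fx}=0$ for all $y\in B$.
\end{claim}
\begin{proof}
By (\ref{spec}) the equality holds at $D$ points. So it is enough to show
that $H$ has degree $o(q)$ on the map $x^*:B\to S$.

Let $\Theta$ be a generic hyperplane section of $S$. For $y$ generic in $B$,
let $z$ be an affine coordinate on $C_y$ with principal part $1/\tau$ at $x$.
Let $v$ be the valuation at a point $b\in B$, extended to a complete
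algebraically closed field. Scale $y$ so that its coordinates have minimal
valuation zero. Put
$$
i_b=v(N_\upsilon(0,0)),\qquad
\rho_b=\max\Big(0,\max_{j\le\ell}\frac{-v(u_j)}j\Big),\qquad
\lambda_b=\rho_b+\frac{2i_b}\ell .
$$
We assert that
\begin{equation}\label{diam}
v(z'-z'')\ge-\lambda_b
\end{equation}
for the coordinates $z',z''$ of any two points of $C_y\cap(X\cup\Theta)$.
None of these points reduces to $x$ modulo $v$.

Suppose that $b$ maps to a generic point of $\bar S$ over $\bar k$. The
residue disc of $x$ in the fibre of $\PP(T\bar S)$ contains none of the
points in question. By Claim \ref{imm}, the derivative of $t$ at $x$ in a
coordinate of this disc has valuation $\max(0,-v(u_1))\le\rho_b$. This gives
(\ref{diam}).

Otherwise, some non-zero $w\in\bar k(\bar S)$ has $v(w(y))>0$. Let
$x'\in C_y$ reduce to $x$. Then $(x',y)$ is a generic point of $I$, and the
valuation it induces on $\bar k(S)(w)$ does not depend on $x'$. This
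valuation has finitely many extensions to $\bar k(I)$. So $v(N_\upsilon)$
takes only finitely many values at such points $x'$.

Put $\upsilon_\ell=\sum_{j\le\ell}u_j\tau^j$ and fix a rational
$\lambda>\lambda_b$. The series $N(\tau,\upsilon_\ell)$ is integral on
$v(\tau)>\rho_b$ and divisible by $\tau^{\ell+1}$. So on the disc
$v(\tau)\ge\lambda$ its valuation is at least
$(\ell+1)(\lambda-\rho_b)>2i_b$. Wherever $v(N_\upsilon(\tau,\upsilon_\ell))$
is close to $i_b$, Hensel's lemma yields a point $x'$ with the same value of
$v(N_\upsilon)$. The valuations taken by an analytic function on a disc form
an interval. Therefore $v(N_\upsilon(\tau,\upsilon_\ell))=i_b$ on the whole
disc. Hensel's lemma now shows that $\sum u_j\tau^j$ converges there, and
that it embeds the disc in the set of smooth points of $C_y$ reducing to $x$.
The functions $\tau(z-z')$ and $\tau(z-z'')$ have no zeros or poles on the
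disc, and they equal $1$ at the origin. Their difference is thus integral, so
$v(z'-z'')\ge-\lambda$. This proves (\ref{diam}).

The product of $z'-z(x^*)$ over the $d$ points of $C_y\cap\Theta$ is a
rational function on $B$. Its zero divisor contains the pull-back of $\Theta$
under $x^*$. By (\ref{diam}) it has at most $d\sum\lambda_b$ poles. We have
$\sum i_b=d$, and $\sum\rho_b\ll\ell\Pi^2/q$ by Claim \ref{deg}. Hence
$$
d\sum\lambda_b\ll\ell\Pi^3/q+\Pi^2/\ell\ll\varepsilon q .\qedhere
$$
\end{proof}

A form $\sum c_{ij}X_iX_j^q$ with $\det(c_{ij})\ne0$ will be called a
\emph{Frobenius form}. By Lang's theorem \cite{La}, any two Frobenius forms
in the same number of variables are linearly equivalent.

\begin{claim}\label{frob}
For generic $y\in\bar S$, the divisor cut by $X$ on the normalization $\PP^1$
of $C_y$ is defined by a Frobenius form. It is thus projectively equivalent
to $\PP^1(\FF_q)$.
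\end{claim}
\begin{proof}
Let $\Psi(\sigma)$ be its equation, square-free of degree $q+1$. The
barycentre with respect to the point $\sigma$ is
$R(\sigma)=\sigma-\Psi(\sigma)/\Psi'(\sigma)$, a rational function of degree
$q$. By Claim \ref{bary}, $R(\sigma)$ is a root of the polynomial
$\pair{\iota_y(\,\cdot\,)}{F\iota_y(\sigma)}$, whose coefficients are
functions of $\sigma^q$.

This root is simple. Indeed, $(x^*,y)$ is generic in $I$ because $R$ is not
constant, and $(x^*,Fx)$ is generic in $I$ because $x^*$ varies with $y$, by
(\ref{spec}). So (\ref{trans}) applies. Thus $R(\sigma)$ is both separable
and purely inseparable over the field of functions of $\sigma^q$. It is
therefore a fractional linear function of $\sigma^q$, and $\Psi$ is the
numerator of $\sigma-R(\sigma)$.
\end{proof}

Choose the coordinate $z$ on $C_y$ with pole at $x$ and zero at $x^*$. The
equation of $X\cap C_y$ becomes
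\begin{equation}\label{eq}
z(z-z_1)^q+\alpha=0,
\end{equation}
where $z_1$ is the coordinate of $x^-=R^{-1}(x)$. By Claim \ref{bary}, $x^-$
lies on $C_{F^{-1}x}$. It varies with $y$, since $x^-=P$ at a special point
$y=FP$. So (\ref{trans}) shows that $z_1$ is separable over the function
field of $B$. As $z_1^q$ lies in that field, so does $z_1$.
\bigskip

\noindent{\bf 5. Proof of the Theorem.}\quad Suppose that $M$ exceeds a
sufficiently large absolute constant. Keep $x$ and $B$ as in \S4. Let $Y$ be
the curve of pairs $(Q,y)$ with $y\in B$ and $Q\in X\cap C_y$.

By Claim \ref{frob} there is a finite covering $B'\to B$, of degree $n$ say,
over which $Y$ is generically $\PP^1(\FF_q)\times B'$. So the family of the
$C_y$ has a model $\mathcal P$ which is a $\PP^1$-bundle over $B'$ with two
properties. Near the special fibres it is induced by $\PP(T\bar S)$. On every
other fibre $Y$ has $D$ distinct points. Let $s$ be the section given by $x$.

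\emph{The map $\mathcal P\dashrightarrow\tilde S$ is regular along $s$.}
Suppose that $s$ passes through a point of indeterminacy. It lies over a
non-special $y$. The exceptional tree over this point has a component whose
image is a curve $\Gamma\subset C_y$ through $x$.

On the normalization of the incidence surface in $\tilde S\times B'$, the
preimage of $X$ is the union of the $D$ sections which form $Y$. There the
image of the tree meets the image of the rest of the fibre in one point. At
most one of the $D$ sections meets the tree. So $\Gamma$ meets $X$ in at most
two points.

On the other hand, $\Gamma$ lies in no $C_{FQ}$ with $Q\in X$. Otherwise $Q$
would be generic, and Claim \ref{surf}(iv) would give $y=FQ$. By
(\ref{fund}), every local intersection number of $\Gamma$ and $X$ is then at
most $\Gamma\cdot C_{FQ}=\deg\Gamma$. So $X\cdot\Gamma\le2\deg\Gamma$,
against Claim \ref{surf}(ii).

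\emph{A plane model of $Y$.} It follows that $s$ misses $Y$. The barycentre
makes $\mathcal P\setminus s$ a line bundle $\cL$, in which $Y$ has the
equation (\ref{eq}) with $\alpha\in H^0(\cL^{q+1})$. The roots of (\ref{eq})
are distinct exactly when $\alpha\ne0$. So $\alpha$ vanishes exactly over the
special points.

At a special point $y=FP$, the curves $\bar C_x$ and $\bar C_P$ have distinct
tangents, because these directions are sent by $\iota_y$ to $x$ and $P$. So
the curve $Y$ over $B$ is smooth at $(P,y)$. Since $z_1$ is rational on $B$,
this means that $\alpha$ has a simple zero in a local coordinate of $B$.
Hence $\deg\cL=n$.

The moving part of the pull-back of a general hyperplane misses $s$ and has
degree $d$ on the fibres. Its self-intersection is thus $d^2n$. The map
$\mathcal P\dashrightarrow S$ has degree $dn$, so it has no base points.
Write it as
$$
xz^d+\iota_1z^{d-1}+\dots+\iota_d,
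$$
where $\iota_j$ is a vector of sections of $\cL^j$. Modulo $x$, the vector
$\iota_1$ is a section of $T_xS\otimes\cL$ whose direction is the map
$B'\to\PP(T_xS)$. This map has degree $n$, so the section vanishes nowhere.
It identifies $\cL$ with the pull-back of $\mathcal O_B(1)$. With this
identification $z$ is determined by its zero $x^*$ and its principal part at
$x$, so it is defined over $B$. Therefore $\iota_j$, $z_1$, $\alpha$ are
binary forms of degrees $j$, $1$, $q+1$.

We have obtained a finite morphism $\pi:\PP^2\to S$, given by forms of degree
$d$. It has degree $d$, and it is \'etale at the point to which $s$ is
contracted. The curve $Y$ is the plane curve (\ref{eq}). The zeros of
$\alpha$ are $\bar X\cap\bar C_x$, so $\alpha$ is a Frobenius form by Claim
\ref{frob} and symmetry. Then (\ref{eq}) is a ternary Frobenius form. In
suitable coordinates $Y$ is the Hermitian curve
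$\cH:\ p_0^{q+1}+p_1^{q+1}+p_2^{q+1}=0$.

\emph{The morphism $\pi$ is Galois.} Define $\bar\pi$ by $F\pi=\bar\pi F$.
For $p\in\cH$, the form $\pair{\pi(\,\cdot\,)}{\bar\pi(Fp)}$ vanishes on
$\cH$ at $p$ to order at least $q>d$. So it vanishes on the tangent line
$(Fp)^\perp$. Thus, for general $p'\in\PP^2$, the form
$\pair{\pi(p')}{\bar\pi(\,\cdot\,)}$ has $q+1$ zeros on the line $p'^\perp$,
and it vanishes there. Consequently $\pi$ maps each line $w^\perp$ into
$C_{\bar\pi(w)}$. For generic $w$ it does so birationally, by comparison of
degrees.

Let $p_1,\dots,p_d$ be the preimages of a generic point of $S$. Take lines
through $p_1$ and $p_i$ with the same generic tangent direction on $S$. By
(\ref{trans}) they map birationally onto the same curve. This defines a
birational automorphism of $\PP^2$ over $S$ for each $i$, and these $d$
automorphisms are distinct. So $\pi$ is Galois. Since $\pi$ is finite, its
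group $G$ acts on $\PP^2$ by projective transformations.

The map $\cH\to X$ has degree $d$, so $\cH$ is the only curve over $X$. Hence
$G$ preserves $\cH$, and $X\cong\cH/G$ geometrically. All automorphisms of
$\cH$ are defined over $k$, and $\cH/G$ is maximal over $k$. The Frobenius
maps of $X$ and $\cH/G$ both act as $-q$ on the Jacobian. As $g\ge2$ they
agree, so the isomorphism is defined over $k$.

\emph{The order of $G$.} Let $G$ be any group of automorphisms of $\cH$ of
order $d\le q$, and put $S_0=\PP^2/G$. The norm $H$ of $\mathcal O(1)$ is a
line bundle on $S_0$ with $H^2=d$. It restricts to $\mathcal O((q+1)P_0)$ on
$\cH/G$. Restriction of its sections is injective, as $d\le q$. By the
ramification formula $K_{S_0}\cdot H\le-3$, so
$H^2(\mathcal O_{S_0})=H^2(H)=0$. The Picard scheme of $S_0$ is then smooth.
It has dimension zero, because $S_0$ is normal and dominated by $\PP^2$. Thus
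$\chi(\mathcal O_{S_0})=1$, and Riemann--Roch gives
$$
r+1\ge h^0(H)\ge1+(d+3)/2 .
$$
This is $|G|\le2r-3$, and the Theorem is proved.

For the Corollary, $5rg\ge q^2$ and $g>5C^2q^{7/5}$ give $rg^2>C^2q^{17/5}$,
so the Theorem applies. Conversely, let $X=\cH/G$. Then
$|G|\le q^2/(2g-2)$ by Hurwitz's formula, so $|G|\le2r-3$ by the preceding
paragraph. Counting rational points gives $q^3+1\le|G|(q^2+1+2gq)$. For $C$
large this yields $5rg\ge q^2$.\hfill$\Box$
\bigskip

\noindent{\bf 6. Remark.}\quad The dependence on $r$ in the Theorem is the
one suggested by examples, but we have not obtained the exponent of $q$ which
they suggest.

Let $q=n^3\ge125$, and let $j\le n$ divide $n^2-n+1$. The curve of \cite{G-K}
lies on a cone over a plane curve of degree $n+1$. Let $X_j$ be its quotient
by the group of homologies of order $j$ centred at the vertex. Then
$$
2g(X_j)=(q+1)(n^2-1)/j-q+1,
$$
and $X_j$ is not covered by $\cH$ \cite[Table 1 and \S1.4]{M-W}. The ternary
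forms of degree $j$ give $r\ge j(j+3)/2$. So $g(X_j)\gg q^{5/3}/\sqrt r$. For
$n$ an odd power of $3$ one may take $j=n-\sqrt{3n}+1$. Then $g(X_j)$ has
order $q^{4/3}$ and $rg$ has order $q^2$.

Thus $17/10$ cannot be lowered beyond $5/3$. Likewise, a genus within a
constant factor of $c_0(r)$ need not force a covering by $\cH$ once $g$ has
order $q^{4/3}$. We expect the Theorem to hold with the exponent $5/3$. To
prove this along the lines above, one would have to weaken the condition
$\Pi^5=o(q^3)$ to $\Pi^3=o(q^2)$ in Claims \ref{deg} and \ref{bary}.

\end{document}
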